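# Hemisphere rigidity under a Ricci lower bound fails for mean-convex and minimal boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hang and Wang proved the Ricci version of Min-Oo's conjecture: a compact $n$-manifold with $\mathrm{Ric}\ge n-1$ whose boundary is a convex unit round sphere is the hemisphere. We show that for every $n\ge4$, convexity cannot be weakened to mean convexity. The round hemisphere has $C^\infty$-small deformations with $\mathrm{Ric}>n-1$, unchanged boundary metric and positive mean curvature. There are also metrics on the ball with $\mathrm{Ric}>n-1$ whose boundary is a minimal round sphere of radius $1$, or of radius slightly larger than $1$.

## 1. Introduction

Throughout, $m=n-1$. We write $\bar g$ for the unit round metric on the closed hemisphere $S^n_+$, and $\sigma$ for the unit round metric on $\Sigma=\partial S^n_+=S^m$. The second fundamental form $\mathrm{II}$ and its trace $H$ are taken with respect to the outward normal, so the Euclidean unit ball has $H=n-1$.

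### The problem and the known results

Min-Oo conjectured that a compact manifold with scalar curvature $R\ge n(n-1)$, whose boundary is totally geodesic and isometric to $(S^m,\sigma)$, is the hemisphere. Brendle, Marques and Neves [1] disproved this for all $n\ge3$. Their first step [1, Theorem 4] is a deformation of $\bar g$ with $R>n(n-1)$, unchanged boundary metric and $H>0$.

For Ricci curvature, Hang and Wang [6] proved rigidity: if $\mathrm{Ric}\ge(n-1)g$, the boundary is isometric to $(S^m,\sigma)$ and $\mathrm{II}\ge0$, then the manifold is the hemisphere. The Euclidean counterpart needs only the mean curvature. If $\mathrm{Ric}\ge0$, the boundary is isometric to $(S^m,\sigma)$ and $H\ge n-1$, then the manifold is the unit ball [5, Proposition 2]. These results leave the following question open.

> **Question.** Let $(M^n,g)$ be compact and connected, with $\mathrm{Ric}\ge(n-1)g$. Suppose that $\partial M$ is isometric to $(S^{n-1},\sigma)$ and $H\ge0$. Must $(M,g)$ be the hemisphere?

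To my knowledge, the best result on the mean curvature under these hypotheses is due to Miao and Wang. It follows from [8, Theorem 1.3] that
$$\min_{\partial M}H<\frac{n-1}{2}.$$
They compare this bound with the deformation in [1] and the rigidity theorem in [6]. Their own rigidity theorem [8, Theorem 1.5] assumes a bound on the full second fundamental form. Their bound does not decide whether $H$ can be positive everywhere.

Several related results are known.

- Rigidity holds for metrics conformal to $\bar g$ that agree with it on the boundary [4].
- Under the stronger hypothesis $\sec\ge1$, Ge, Lai and Zhu [2] recently proved hemisphere rigidity for $n\ge5$. They study the low dimensions through saddle Codazzi tensors.
- Zhu [12] and Li–Zhao [7] constructed metrics with $\mathrm{Ric}\ge n-1$ and $\lambda_1(\partial M)<n-1$, with minimal and convex boundary respectively. Their constructions do not keep the boundary round.

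### New results

We answer the Question negatively in every dimension $n\ge4$.

**Theorem 1.** *Let $n\ge4$. There is a smooth family of smooth metrics $g_t$ on $S^n_+$, for $0\le t<t_0$, with $g_0=\bar g$, such that for $0<t<t_0$*
$$\mathrm{Ric}_{g_t}>(n-1)g_t,\qquad g_t|_{T\Sigma}=\sigma,\qquad H_{g_t}>0 .$$

Thus the deformation theorem of Brendle, Marques and Neves holds with Ricci curvature in place of scalar curvature. In fact, all boundary data near those of the hemisphere can be realized.

**Theorem 2.** *Let $n\ge4$. There are a constant $H_0>0$ and a $C^2$-neighbourhood $\mathcal U$ of $\sigma$ with the following property. For every smooth metric $\gamma\in\mathcal U$ and every smooth function $H_*\le H_0$ on $\Sigma$, there is a smooth metric $g$ on $S^n_+$ with*
$$\mathrm{Ric}_g>(n-1)g,\qquad g|_{T\Sigma}=\gamma,\qquad H_g=H_* .$$

Taking $(\gamma,H_*)=(\lambda^2\sigma,0)$ and $(\gamma,H_*)=(\sin^2r\,\sigma,\ m\cot r)$ gives the following.

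**Corollary 3.** *Let $n\ge4$.*

1. *For every $\lambda$ sufficiently close to $1$, the $n$-ball has a metric with $\mathrm{Ric}>n-1$ whose boundary is minimal and isometric to the round sphere of radius $\lambda$.*
2. *For every $r\le\pi/2$ sufficiently close to $\pi/2$, the $n$-ball has a metric with $\mathrm{Ric}>n-1$ and with the same boundary metric and mean curvature as the geodesic ball of radius $r$ in $S^n$.*

In contrast with part 2, even under a scalar curvature bound, small caps are globally rigid (Zhang–Zhao [11]) and every cap of radius $r<\pi/2$ is locally rigid (Gong–Wei [3]).

For $n=2$, mean convexity is convexity, so the answer to the Question is yes. The case $n=3$ is not decided here.

### Method

We follow the strategy by which Sun, Wang and Wang [9] disproved Escobar's conjecture. They reduce the problem to strict sign conditions on an infinitesimal deformation of the model, including pointwise positivity of the linearized Ricci tensor. They then meet these conditions with an explicit ansatz having a large symmetry group.

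Two changes are needed for the hemisphere.

First, the hemisphere is static, so its curvature cannot increase to first order while the boundary metric stays fixed. As in [1], we therefore move the boundary at order $t$ and change the ambient metric at order $t^2$.

Second, we need the whole linearized Ricci tensor to be positive, whereas [1] needs only its trace. For this we replace the conformal deformations of [9] by linearized Einstein deformations plus a boundary layer. This reduces the problem to a pointwise inequality on $S^m$ (Proposition 6). In Section 4 we solve that inequality explicitly, using a boundary displacement that concentrates along a great sphere of codimension two in $S^m$.

## 2. The linearized problem

For a symmetric $2$-tensor $h$ on $S^n_+$, put
$$\mathcal E(h)=\frac{d}{dt}\Big|_{t=0}\big(\mathrm{Ric}_{\bar g+th}-m(\bar g+th)\big).$$
With $\Delta=\operatorname{tr}\nabla^2$, the standard variation formula reads
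$$\mathcal E(h)_{ij}=\tfrac12\big(\nabla^l\nabla_ih_{jl}+\nabla^l\nabla_jh_{il}-\Delta h_{ij}-\nabla_i\nabla_j\operatorname{tr}h\big)-m\,h_{ij}.\tag{2.1}$$
Scale and diffeomorphism invariance give $\mathcal E(\bar g)=-m\bar g$ and $\mathcal E(\mathcal L_X\bar g)=0$.

A tensor is *TT* if it is trace-free and divergence-free. For a TT tensor on the unit $n$-sphere, commuting derivatives gives $\nabla^l\nabla_ih_{jl}=n\,h_{ij}$. Hence
$$\mathcal E(h)=-\tfrac12(\Delta h-2h)\qquad\text{if $h$ is TT}.\tag{2.2}$$

For a symmetric $2$-tensor $k$ on $S^m$, the linearized scalar curvature at $\sigma$ is
$$\mathcal S(k)=\operatorname{div}(\operatorname{div}k-d\operatorname{tr}k)-(m-1)\operatorname{tr}k .\tag{2.3}$$
It vanishes on TT tensors and on Lie derivatives $\mathcal L_Y\sigma$.

**Lemma 4.** *Let $m\ge3$, and let $\kappa$ be a TT tensor on $S^m$ with $\Delta\kappa=-\mu\kappa$, where $\mu\ge0$. Then there is a smooth tensor $h$ on $S^n_+$ with $\mathcal E(h)=0$ and $h|_{T\Sigma}=\kappa$.*

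*Proof.* In polar coordinates about the pole, $\bar g=dr^2+\sin^2r\,\sigma$ for $0<r\le\pi/2$. Let
$$h=u(r)\sin^2r\;\kappa .$$
The tensor $\sin^2r\,\kappa$ is parallel along radial geodesics. In an orthonormal frame $e_0=\partial_r,e_1,\dots,e_m$, we have $(\nabla_ih)_{0j}=-\cot r\,h_{ij}$ for $i,j\ge1$. It follows that $h$ is TT and that
$$\Delta h=\Big(u''+m\cot r\,u'-\frac{\mu}{\sin^2r}\,u-2\cot^2r\,u\Big)\sin^2r\;\kappa .$$
Here the $(0,j)$ and $(0,0)$ components of $\Delta h$ vanish because they are multiples of $\operatorname{div}\kappa$ and $\operatorname{tr}\kappa$. So $\Delta h=2h$ holds provided that
$$(\sin^m r\;u')'=(\mu+2)\sin^{m-2}r\;u.\tag{2.4}$$

This equation has a regular singular point at $r=0$. Its indicial equation $\ell(\ell+m-1)=\mu+2$ has one positive root $\ell$ and one negative root. Take the solution $u=r^\ell(1+O(r))$. Both $u$ and $u'$ are positive near $0$, and by (2.4) they remain positive on $(0,\pi/2]$. We may therefore normalize $u(\pi/2)=1$.

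The tensor $h$ is bounded and solves $\Delta h=2h$ away from the pole. Cutting off a test tensor at distance $\delta$ from the pole changes the distributional form of this equation by $O(\delta^{n-2})$. Hence the equation holds distributionally across the pole, and $h$ is smooth by elliptic regularity. Now (2.2) gives $\mathcal E(h)=0$. ∎

Let $\rho$ be the signed distance from $\Sigma$ in $S^n$, positive in the interior of $S^n_+$. Away from the poles,
$$\bar g=d\rho^2+\cos^2\rho\;\sigma .$$
We extend functions and covariant tensors from $\Sigma$ to $\{|\rho|\le1\}$ by pulling them back under the projection to $\Sigma$.

**Lemma 5.** *Let $m\ge3$. Let $k$ and $q$ be smooth symmetric $2$-tensors on $S^m$ with $\mathcal S(k)=0$ and $k>q$. Then there is a smooth tensor $h$ on $S^n_+$ with $\mathcal E(h)>0$ everywhere and $h|_{T\Sigma}=q$.*

*Proof.* **Step 1: a linearized Einstein extension.** The conformal Killing operator has injective symbol, which gives York's decomposition [10]:
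$$k=\kappa+\mathcal L_Y\sigma+v\sigma ,$$
with $\kappa$ TT and with $\kappa$, $Y$, $v$ smooth. Then
$$0=\mathcal S(k)=-(m-1)(\Delta v+mv).$$
So $v$ is a first spherical harmonic, and $v\sigma=-\nabla^2v$ is itself a Lie derivative of $\sigma$. After changing $Y$, we may assume $k=\kappa+\mathcal L_Y\sigma$.

On the round sphere, the Lichnerowicz Laplacian commutes with trace and divergence. On trace-free tensors it differs from $-\Delta$ by a constant. Hence every term in the eigentensor expansion of $\kappa$ is TT. This expansion converges smoothly, so some finite partial sum $\kappa'$ satisfies
$$k':=\kappa'+\mathcal L_Y\sigma>q .$$

Extend $\kappa'$ by Lemma 4. Extend $\mathcal L_Y\sigma$ by $\mathcal L_X\bar g$, where $X$ is any smooth vector field on $S^n_+$ equal to $Y$ along $\Sigma$. The sum $h_0$ of these extensions satisfies $\mathcal E(h_0)=0$ and $h_0|_{T\Sigma}=k'$.

**Step 2: a boundary layer.** Choose $\delta>0$ so small that
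$$P:=k'-q-\delta\sigma>0 .$$
Since $P(\partial_\rho,\cdot)=0$, formula (2.1) gives, for any function $f(\rho)$ on $[0,1]$,
$$\mathcal E(-fP)=\tfrac12f''\big(P+(\operatorname{tr}_{\bar g}P)\,d\rho^2\big)+O(|f|+|f'|).\tag{2.5}$$
The implied constant does not depend on $f$. The tensor $P+(\operatorname{tr}_{\bar g}P)\,d\rho^2$ is uniformly positive definite.

For $0<\tau\le\frac14$, define the smooth function
$$f(\rho)=\exp\Big(\frac1\tau-\frac1{\tau-\rho}\Big)\quad(0\le\rho<\tau),\qquad f(\rho)=0\quad(\rho\ge\tau).$$
Then $f(0)=1$. On $[0,\tau)$ we have $f'=-(\tau-\rho)^{-2}f$ and
$$f''=\big((\tau-\rho)^{-4}-2(\tau-\rho)^{-3}\big)f\ge\tfrac12(\tau-\rho)^{-4}f .$$
Thus $|f|+|f'|\le4\tau^2f''$. By (2.5), $\mathcal E(-fP)\ge0$ once $\tau$ is small.

Set $h=h_0-\delta\bar g-fP$. Then $h|_{T\Sigma}=q$ and $\mathcal E(h)\ge m\delta\,\bar g$. ∎

## 3. A perturbative criterion

**Proposition 6.** *Let $m\ge3$. Suppose that a smooth function $\eta$ and a smooth symmetric $2$-tensor $k$ on $S^m$ satisfy*
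$$\Delta\eta+m\eta>0,\qquad \mathcal S(k)=0,\qquad k+d\eta\otimes d\eta>\eta^2\sigma .\tag{3.1}$$
*Then the conclusion of Theorem 1 holds for $n=m+1$.*

*Proof.* Apply Lemma 5 with $q=\eta^2\sigma-d\eta\otimes d\eta$, and extend the resulting tensor $h$ smoothly to $S^n$. Fix a cutoff $\zeta(\rho)$ that equals $1$ for $|\rho|\le\frac12$ and is supported in $|\rho|<1$. Let $F_t$ be the flow of $\zeta(\rho)\,\eta\,\partial_\rho$ on $S^n$, and put
$$\hat g_t=F_t^*(\bar g+t^2h).$$
This family is smooth in $t$, and all error terms below are uniform in every $C^j$ norm.

Since $F_t=\mathrm{id}+O(t)$,
$$\mathrm{Ric}_{\hat g_t}-m\hat g_t=F_t^*\big(t^2\mathcal E(h)+O(t^4)\big)=t^2\mathcal E(h)+O(t^3).$$
For small $t$, the map $F_t$ sends $x\in\Sigma$ to the point with coordinates $(\rho,x)=(t\eta(x),x)$. Therefore
$$\hat g_t|_{T\Sigma}=t^2\,d\eta\otimes d\eta+\cos^2(t\eta)\,\sigma+t^2q+O(t^3)=\sigma+O(t^3).$$

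Define, on $S^n_+$,
$$g_t=\hat g_t+\zeta(\rho)\big(\sigma-\hat g_t|_{T\Sigma}\big).$$
Then $g_t|_{T\Sigma}=\sigma$ exactly. Since $g_t-\hat g_t=O(t^3)$,
$$\mathrm{Ric}_{g_t}-mg_t=t^2\mathcal E(h)+O(t^3).$$
This is positive definite on $S^n_+$ for small $t>0$.

Finally, $g_t=F_t^*\bar g+O(t^2)$. Up to $O(t^2)$, the function $H_{g_t}$ is therefore the mean curvature of the boundary of $\{\rho\ge t\eta\}$ in the round sphere. The outward normal of that domain is $-\nabla(\rho-t\eta)/|\nabla(\rho-t\eta)|$, and $\Delta_{\bar g}\rho=-m\tan\rho$. Taking the divergence of the normal gives
$$H_{g_t}=t(\Delta\eta+m\eta)+O(t^2),$$
which is positive for small $t>0$. ∎

## 4. An explicit solution of the criterion

Let $m\ge3$ and $p=m-2\ge1$. Write points of $S^m\subset\mathbb R^2\times\mathbb R^{p+1}$ as $(x',x'')$, and set
$$y=|x'|^2=\sin^2s\in[0,1].$$
Then
$$\sigma=ds^2+\sin^2s\,d\theta^2+\cos^2s\,g_{S^p},\qquad |\nabla y|^2=4y(1-y),\qquad\Delta y=4-2(m+1)y.\tag{4.1}$$
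In this section, a prime on a function denotes $d/dy$.

For $a,b,c\in C^\infty([0,1])$, write
$$[a,b,c]=a(y)\,ds^2+b(y)\sin^2s\,d\theta^2+c(y)\cos^2s\,g_{S^p}.$$
This tensor is smooth on all of $S^m$ whenever $a(0)=b(0)$ and $a(1)=c(1)$, because
$$[a,b,c]=b\,|dx'|^2+c\,|dx''|^2+\frac{a-(1-y)b-yc}{4y(1-y)}\,dy^2 .$$

### 4.1. Tensors with $\mathcal S(k)=0$

Define the operator
$$D\varphi=(1-2y)\varphi+2y(1-y)\varphi' .$$

**Lemma 7.** *Let $W,\varphi\in C^\infty([0,1])$ with $W(0)=0$, and put*
$$\begin{aligned}
a&=D\varphi-yW'+2y(1-y)W'',\\
b&=(1-y)\varphi+\tfrac{p+1}{2}\,W,\\
c&=-y\varphi+\tfrac1p\big(1-(p+1)y\big)W'.
\end{aligned}\tag{4.2}$$
*Then $k=[a,b,c]$ is smooth on $S^m$, and $\mathcal S(k)=0$.*

*Proof.* For any tensor $T=[a_1,b_1,c_1]$,
$$\operatorname{div}T=\big(\partial_sa_1+\cot s\,(a_1-b_1)-p\tan s\,(a_1-c_1)\big)\,ds .$$
Hence $\operatorname{div}T-d\operatorname{tr}T=\frac12Z\,dy$, where
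$$Z=-2(b_1+pc_1)'+\frac{a_1-b_1}{y}-\frac{p(a_1-c_1)}{1-y}.$$
By (2.3) and (4.1),
$$\mathcal S(T)=2y(1-y)Z'+\big(2-(p+3)y\big)Z-(p+1)\operatorname{tr}T.\tag{4.3}$$

Now take
$$T=\Big[-(1-y)W',\ \ \tfrac{p+1}2W-(1-y)W',\ \ \tfrac1p(1-y)W'\Big].$$
This tensor is smooth because $W(0)=0$. Direct substitution gives
$$Z=-\frac{(p+1)W}{2y},\qquad\operatorname{tr}T=\tfrac{p+1}{2}W-(1-y)W'.$$
The first two terms of (4.3) then sum to
$$-(p+1)(1-y)W'+\tfrac12(p+1)^2W=(p+1)\operatorname{tr}T .$$
So $\mathcal S(T)=0$.

For the smooth vector field $Y=\frac14\psi(y)\nabla y$, we have
$$\mathcal L_Y\sigma=[D\psi,\ (1-y)\psi,\ -y\psi].$$
With $\psi=W'+\varphi$, the tensor defined by (4.2) is $T+\mathcal L_Y\sigma$. ∎

### 4.2. The boundary displacement

For $0<\varepsilon\le1$, put $z=y+\varepsilon\in(0,2]$ and
$$\eta=\log z+\sqrt z+C_0 .$$
Using (4.1) and $y\le z$, we get
$$\Delta\log z=-\frac{4y(1-y)}{z^2}+\frac{4-2(m+1)y}{z}\ge-2(m+1),$$
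$$\Delta\sqrt z=-\frac{y(1-y)}{z^{3/2}}+\frac{2-(m+1)y}{z^{1/2}}\ge z^{-1/2}-(m+1).$$
Thus
$$\Delta\eta+m\eta\ge z^{-1/2}+m\log z-3(m+1)+mC_0 .$$
The function $z^{-1/2}+m\log z$ is bounded below on $(0,2]$. We can therefore fix $C_0$, depending only on $m$, so that
$$\Delta\eta+m\eta>0\qquad\text{for every }\varepsilon\in(0,1].\tag{4.4}$$

Next fix $K\ge1$, depending only on $m$, such that
$$(\log z+\sqrt z+C_0)^2+2<Kz^{-1/4}\qquad\text{for all }z\in(0,2].\tag{4.5}$$
Since $\eta'\ge1/z$, we also have
$$d\eta\otimes d\eta\ge\big[\,4y(1-y)z^{-2},\,0,\,0\,\big].\tag{4.6}$$

### 4.3. The choice of $k$

Define the constants
$$z_0=(9Kp)^{-4/3}<1,\qquad B=40Kz_0^{-5/4}\ge40K .$$
They do not depend on $\varepsilon$. Put $w=y+B^{-2}$, and let $k=[a,b,c]$ be the tensor of Lemma 7 with
$$W=\log(z/\varepsilon),\qquad\varphi=8Kz^{-1/4}-Bw^{-1/2}.$$
Finally, fix $\varepsilon>0$ so small that
$$\varepsilon\le B^{-2},\qquad\varepsilon\le\frac{z_0}2,\qquad(2\varepsilon)^{-1/4}\ge B^2,\qquad\min\Big\{\varepsilon^{-1/8},\ \tfrac12\log\tfrac1\varepsilon\Big\}\ge8K+B^2.\tag{4.7}$$
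In particular, $z\le w$ and $\frac12\le w^{-1/2}\le B$.

**Lemma 8.** *On $[0,1]$ the following inequalities hold:*
$$D\varphi+\frac{2y(1-y)}{z^2}\ge Kz^{-1/4},\tag{A}$$
$$(1-y)\varphi+\log(z/\varepsilon)\ge Kz^{-1/4},\tag{B}$$
$$-y\varphi+\frac1{pz}\ge Kz^{-1/4}.\tag{C}$$

*Proof of (A).* We compute
$$D(z^{-1/4})=\Big(1-2y-\frac{y(1-y)}{2z}\Big)z^{-1/4}\ge\Big(\frac{1-y}{2}-y\Big)z^{-1/4},$$
$$D(-Bw^{-1/2})=Byw^{-1/2}-\frac{1-y}{Bw^{3/2}}\ge\frac{By}2-\frac{1-y}{w}.$$
We claim that
$$\frac1w\le\frac{2y}{z^2}+2Kz^{-1/4}.$$
If $y\ge\varepsilon$, then $2y/z^2\ge1/z\ge1/w$. If $y\le\varepsilon$, then $1/w\le B^2\le(2\varepsilon)^{-1/4}\le z^{-1/4}$. This proves the claim.

Combining these three estimates gives
$$D\varphi+\frac{2y(1-y)}{z^2}\ge(2-10y)Kz^{-1/4}+\frac{By}{2}.$$
For $y\le\frac1{10}$, this proves (A) directly. For $y\ge\frac1{10}$ we have $z^{-1/4}<2$, so $10Kyz^{-1/4}\le20Ky\le By/2$, and (A) follows again.

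*Proof of (B).* Since $yz^{-1/4}\le1$ and $Bw^{-1/2}\le B^2$,
$$(1-y)\varphi\ge8Kz^{-1/4}-8K-B^2 .$$
It therefore suffices to show that
$$7Kz^{-1/4}+\log(z/\varepsilon)\ge8K+B^2 .$$
Both terms on the left are nonnegative. If $z\le\sqrt\varepsilon$, the first is at least $\varepsilon^{-1/8}$. If $z\ge\sqrt\varepsilon$, the second is at least $\frac12\log\frac1\varepsilon$. In either case (4.7) gives the claim.

*Proof of (C).* We have $-y\varphi\ge-8Kz^{-1/4}+By/2$. It therefore suffices to show that
$$\frac{By}2+\frac1{pz}\ge9Kz^{-1/4}.$$
If $z\le z_0$, then $1/(pz)\ge9Kz^{-1/4}$ by the definition of $z_0$. If $z\ge z_0$, then $y\ge z_0/2$, so
$$\frac{By}2\ge\frac{Bz_0}{4}=10Kz_0^{-1/4}\ge9Kz^{-1/4}.\qquad∎$$

### 4.4. Proof of Theorem 1

We have $W\ge0$, $W'=1/z$ and $W''=-1/z^2$. Also $y/z\le1$, $\frac{p+1}2\ge1$ and $\frac{p+1}{p}\le2$. So (4.2) and Lemma 8 give
$$a+\frac{4y(1-y)}{z^2}\ge Kz^{-1/4}-1,\qquad b\ge Kz^{-1/4},\qquad c\ge Kz^{-1/4}-2 .$$
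Together with (4.6), this yields
$$k+d\eta\otimes d\eta\ge\big(Kz^{-1/4}-2\big)\sigma$$
on $\{0<y<1\}$, and hence on all of $S^m$ by continuity. By (4.5), the right side is strictly larger than $\eta^2\sigma$.

This is the third condition in (3.1). The first is (4.4), and the second is Lemma 7. Proposition 6 now proves Theorem 1. ∎

## 5. Prescribing the boundary data

A strict Ricci lower bound survives a suitable decrease of the boundary mean curvature. This is an instance of the boundary-layer principle familiar from Perelman's gluing construction. We include a direct proof.

**Lemma 9.** *Let $(M^n,g)$ be compact with $\mathrm{Ric}_g>mg$, and let $H_*<H_g$ be a smooth function on $\partial M$. Then there is a smooth function $u$, vanishing on $\partial M$, such that $\tilde g=e^{2u}g$ satisfies $\mathrm{Ric}_{\tilde g}>m\tilde g$ and $H_{\tilde g}=H_*$.*

*Proof.* Choose $c_0>0$ with $\mathrm{Ric}_g-mg\ge c_0g$. Let $\varrho$ be the $g$-distance to $\partial M$, which is smooth on a collar $\{\varrho\le3\varrho_0\}$. Extend
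$$\beta=\frac{H_g-H_*}{m}>0$$
to the collar so that it is constant along normal geodesics. Let $\xi(\varrho)$ be a cutoff equal to $1$ for $\varrho\le\varrho_0$ and to $0$ for $\varrho\ge2\varrho_0$. For $\Lambda\ge1$, put
$$u=\beta\,\xi(\varrho)\,\frac{1-e^{-\Lambda\varrho}}{\Lambda}.$$
On $\partial M$ we have $u=0$ and $\partial_\nu u=-\beta$. Hence
$$H_{\tilde g}=e^{-u}(H_g+m\,\partial_\nu u)=H_* .$$

For the Ricci tensor, use the conformal change formula
$$\mathrm{Ric}_{\tilde g}=\mathrm{Ric}_g-(n-2)(\nabla^2u-du\otimes du)-\big(\Delta u+(n-2)|du|^2\big)g .$$
On $\{\varrho\le\varrho_0\}$, with constants independent of $\Lambda$,
$$u=O(\Lambda^{-1}),\qquad du=O(e^{-\Lambda\varrho}+\Lambda^{-1}),\qquad\nabla^2u=-\beta\Lambda e^{-\Lambda\varrho}\,d\varrho^2+O(e^{-\Lambda\varrho}+\Lambda^{-1}).$$
On this region, therefore,
$$\mathrm{Ric}_{\tilde g}-m\tilde g\ge\Big(c_0+(\Lambda\min\beta-C)\,e^{-\Lambda\varrho}-\frac C\Lambda\Big)g ,$$
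which is positive for large $\Lambda$. On $\{\varrho\ge\varrho_0\}$ we have $u\to0$ in $C^2$ as $\Lambda\to\infty$, so the strict inequality persists there too. ∎

**Proof of Theorem 2.** Fix one metric $g_t$ with $t>0$ from Theorem 1, and set $H_0=\frac12\min H_{g_t}$. With $\zeta$ as in Section 3, the tensor
$$g'=g_t+\zeta(\rho)(\gamma-\sigma)$$
induces $\gamma$ on $\Sigma$. If $\gamma$ is sufficiently $C^2$-close to $\sigma$, then $g'$ is a metric with $\mathrm{Ric}_{g'}>mg'$ and $H_{g'}>H_0$. Applying Lemma 9 to $g'$ and $H_*$ completes the proof. ∎

**Remark.** The hypothesis $n\ge4$ is used in Lemma 7, which requires $p\ge1$. On $S^2$ there are no nonzero TT tensors, so every solution of $\mathcal S(k)=0$ is a Lie derivative of $\sigma$. The construction therefore does not extend to $n=3$, and the Question remains open in that dimension.
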